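\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Db}{\mathsf{D^{b}_{coh}}}
\DeclareMathOperator{\Dqc}{\mathsf{D_{qc}}}
\DeclareMathOperator{\FM}{\mathsf{FM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\kO}{\mathcal{O}}
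\newcommand{\kP}{\mathcal{P}}
\newcommand{\kQ}{\mathcal{Q}}
\newcommand{\kW}{\mathcal{W}}

\begin{document}

\title[Fourier-Mukai transforms on surface fibrations]
{On relative Fourier-Mukai transforms on K3 and abelian surface fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F08, 14D06, 14J28, 14J32, 14J60}

\begin{abstract}
Bridgeland and Maciocia left open whether a fine dual of a flat K3 or abelian
surface fibration is always equidimensional, and hence a Fourier-Mukai
partner. We show that the answer is negative, already for Calabi-Yau fourfolds.
We prove that it is positive for all fourfolds with irreducible fibres, and in
every dimension if the fibres are integral with hypersurface or semi-log
canonical singularities. The two cases are separated by the intersection form
on the components of a fibre.
\end{abstract}

\maketitle

\section{Introduction}

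By a theorem of Mukai \cite{Mukai81,Mukai87}, a fine two-dimensional moduli
space of stable sheaves on a K3 or abelian surface has the same derived
category as the surface. If the surface varies in a flat family
$f:X\rightarrow B$, the moduli spaces form a dual fibration $g:Y\rightarrow B$,
and one would like the equivalence to extend across the singular fibres.

For curves of genus one, Burban and Kreu{\ss}ler \cite{BK} proved that it does
if the fibres are integral and there is a section, however singular the total
space is. There the dual fibration is $X$ itself and the kernel is explicit.
For surfaces, $Y$ is given only as a moduli space, and even the dimension of its
special fibres is not known in advance.

The general result on this problem is due to Bridgeland and Maciocia
\cite{BM}, Theorem 1.2. If $X$ is smooth and relatively minimal and if $g$ is
\emph{equidimensional}, then $Y$ is smooth and the universal sheaf defines an
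equivalence. They show that $g$ is always equidimensional when $\dim X\le3$. In
higher dimension they regard the hypothesis as unsatisfactory. They point out
that severe singularities of a fibre might conceivably make its moduli space too
large, and that they know no example. The hypothesis can be verified when the
dual fibres are known explicitly, as for compactified Jacobians of integral
locally planar curves, see \cite{Sawon,Arinkin}. We are not aware of an earlier
general criterion beyond dimension three, nor of a counterexample.

In this article we give both. On the positive side, we show in Theorem
\ref{thm:main} that the hypothesis is superfluous near a fibre $X_b$ in each of
the following cases:
\begin{itemize}
\item $\dim X=4$ and $X_b$ is irreducible, with arbitrary singularities and
possibly non-reduced;
\item $\dim X$ is arbitrary, $X_b$ is integral, and its embedding dimension is
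at most four everywhere and at most three outside a finite set.
\end{itemize}
The second case includes all integral fibres with hypersurface singularities and
all irreducible semi-log canonical fibres. By base change we obtain equivalences
between the singular fibres, and between singular total spaces as in \cite{BK}.

On the negative side, Theorem \ref{thm:obstruction} gives a numerical
condition on a reducible fibre which forces infinitely many fine duals to have
fibres that are too large. In Example \ref{ex:counter}, $X$ is a smooth
Calabi-Yau fourfold, $Y$ has a three-dimensional fibre, and the derived
categories of $X$ and $Y$ are not equivalent by any functor. The fibre of $X$
which is responsible consists of two smooth surfaces meeting transversally. So
the failure is caused by a fibre which breaks up in codimension two, and severe
singularities are not needed for it. For K3 fibred fourfolds and reduced fibres
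with numerically independent components, the two results combine to a necessary
and sufficient condition (Corollary \ref{cor:iff}).

The method of \cite{BM} and of Bridgeland, King and Reid \cite{BKR} applies
when the pairs of non-orthogonal sheaves form a set of dimension at most
$\dim X+1$. On a fourfold this bound can be missed by one. Our main observation
is that in this borderline case the failure of orthogonality is measured by an
\emph{effective} cycle. This cycle can be computed from the Euler form of $X$,
hence from intersection numbers of components of $X_b$. Higher dimensions are
then reduced to dimension four.

One case remains open for integral fibres. Over a base of dimension at least
three, we do not treat fibres which have a point of embedding dimension at least
five, or a curve of points of embedding dimension four. For these we only show
that a failure is confined to codimension three in the base.

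Section \ref{sec:fmt} recalls the part of \cite{BM} which we need, in a form
that is local on the base. The positive results are proved in Section
\ref{sec:forms} and the obstruction is the subject of Section
\ref{sec:reducible}. Section \ref{sec:appl} contains one example of each kind.

\smallskip
\noindent
\textbf{Notation.}
All schemes are separated and of finite type over $\CC$, and points are closed.
The skyscraper sheaf at $y$ is $\CC(y)$. We write $\Db(X)$ for the bounded
derived category of coherent sheaves and $\Dqc(X)$ for the unbounded one with
quasi-coherent cohomology. Duals, pull-backs and tensor products of complexes
are derived, and $\chi(\kE,\kF)=\sum(-1)^i\dim\Ext^i(\kE,\kF)$. For a point or a
subscheme $\Lambda$ of $B$ we put $X_\Lambda=X\times_B\Lambda$. A divisor on $X$
is \emph{vertical} if none of its components dominates $B$.

\section{Relative Fourier-Mukai transforms}\label{sec:fmt}

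The aim of this section is Proposition \ref{prop:BM}. It is due to Bridgeland
and Maciocia \cite{BM}, \S6, who state it for projective varieties. We work
under the following assumptions:
\begin{equation*}
(\star)\quad
\begin{cases}
B\text{ and }X\text{ are smooth, connected and quasi-projective;}\\
\dim B=m\ge2\text{ and }\dim X=n=m+2;\\
f:X\rightarrow B\text{ is flat and projective;}\\
\text{the general fibre is a K3 or an abelian surface;}\\
\omega_X\cong f^\ast\kA\text{ for a line bundle }\kA\text{ on }B.
\end{cases}
\end{equation*}
Let $L$ be an $f$-ample line bundle and let $M\rightarrow B$ be Simpson's
moduli space of $L$-stable sheaves on the fibres \cite{Simpson}. By a
\emph{dual fibration} we mean an irreducible component $Y$ of $M$, with its
reduced structure, which has dimension $n$, is projective and surjective over
$B$ with connected general fibre, and carries a universal sheaf. If the values
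of a Hilbert polynomial have no common factor, the corresponding part of $M$ is
projective over $B$ and has a universal sheaf, see \cite{BM}, \S2.1.

We shall restrict to subvarieties of $B$, so it is convenient to isolate the
properties of a dual fibration which are really used.

\begin{definition}\label{def:dual}
A \emph{dual family} consists of an integral scheme $Y$ of dimension $n$, a
surjective projective morphism $g:Y\rightarrow B$, and a $Y$-flat coherent sheaf
$\kP$ on $Y\times_BX$, whose restrictions $\kP_y$ satisfy the following
conditions.
\begin{itemize}
\item[(a)] $\Hom(\kP_y,\kP_y)=\CC$, and $\Hom(\kP_y,\kP_{y'})=0$ for $y\ne y'$.
\item[(b)] The Kodaira-Spencer maps $T_yY\rightarrow\Ext^1_X(\kP_y,\kP_y)$ are
injective.
\item[(c)] Over a dense open set $B^\circ\subset B$, both $f$ and $g$ are smooth
with connected fibres, and $\Ext^i_{X_s}(\kP_y,\kP_{y'})=0$ for all $i$, all
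$s\in B^\circ$ and all $y\ne y'$ in $Y_s$.
\end{itemize}
It is a \emph{Fourier-Mukai dual} if $Y$ is smooth, $g$ is flat,
$\omega_Y\cong g^\ast\kA$ and
$$\FM_\kP=\bR\pi_{X\ast}(\kP\otimes\pi_Y^\ast(\,\cdot\,)):
\Db(Y)\rightarrow\Db(X)$$
is an equivalence. We say that this holds \emph{near} $b\in B$ if it holds after
$B$ is replaced by an open neighbourhood of $b$.
\end{definition}

\begin{lemma}
A dual fibration with its universal sheaf is a dual family.
\end{lemma}

\begin{proof}
Stability gives (a). Consider a tangent vector of $Y$ with image $\beta$ in
$T_bB$. A function $\varphi$ on $B$ which vanishes at $b$ acts on the
corresponding deformation of $\kP_y$ over $\CC[\varepsilon]$ as
$\varepsilon\,d\varphi(\beta)$. If the deformation is trivial as a deformation
of a sheaf on $X$, it follows that $\beta=0$ and that the classifying map to $M$
is constant. This proves (b).

For general $s$, the fibre $Y_s$ is reduced, connected and of pure dimension
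two, and it contains a point which lies on no other component of $M$. By
\cite{Mukai84}, $M_s$ is smooth of dimension $2-\chi_{X_s}(\kP_y,\kP_y)$ at $y$.
The number $\chi_{X_s}(\kP_y,\kP_{y'})$ is constant on $Y_s\times Y_s$, so it is
zero and $Y_s$ is smooth. For $y\neq y'$, the groups $\Hom$ and $\Ext^2$ on $X_s$
vanish by (a) and Serre duality. Hence $\Ext^1$ vanishes too, and generic
flatness completes the proof of (c).
\end{proof}

We use the \emph{intersection theorem} in the following form, see \cite{BM},
Theorem 4.3, and \cite{BI}. Let $A$ be a Noetherian local $\CC$-algebra and let
$0\rightarrow F_r\rightarrow\dots\rightarrow F_0\rightarrow0$ be a non-exact
complex of finite free modules with homology of finite length. Then
$r\ge\dim A$. If $r=\dim A$ and $H_0$ is the residue field, then $A$ is regular
and $H_i=0$ for $i>0$.

Fix a dual family. As $X$ is smooth and $\kP$ is $Y$-flat, $\kP$ is a perfect
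complex on $Y\times X$. Its support is proper over both factors. With the
projections from $Y\times Y\times X$ we define
$$\kQ=\bR\pi_{12\ast}(\pi_{13}^\ast\kP^\vee\otimes\pi_{23}^\ast\kP).$$
This is a perfect complex on $Y\times Y$, whose derived fibre at $(y,y')$ is
$\bR\Hom_X(\kP_y,\kP_{y'})$. Let $\Gamma$ be the part of its support which lies
outside the diagonal.

\begin{lemma}\label{lem:gamma}
Outside the diagonal, $\kQ$ is locally isomorphic to a complex of free modules
in degrees $1,\dots,n-1$. The set $\Gamma$ is contained in the part of
$Y\times_BY$ over $B\setminus B^\circ$, and each of its components has dimension
at least $n+2$.
\end{lemma}

\begin{proof}
We have $\kP_y\otimes\omega_X\cong\kP_y$, so the first statement follows from
(a) and Serre duality. Sheaves on different fibres are orthogonal. If
$j:X_s\rightarrow X$ is the inclusion of a fibre, the cohomology sheaves of
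$j^\ast j_\ast\kP_y$ are direct sums of copies of $\kP_y$. Hence the
orthogonality in (c) implies orthogonality on $X$. Finally, the intersection
theorem at the generic point of a component of $\Gamma$ shows that its
codimension in $Y\times Y$ is at most $n-2$.
\end{proof}

\begin{proposition}\label{prop:BM}
If $\Gamma$ is empty, then $Y$ is smooth, $\FM_\kP$ is an equivalence and
$\omega_Y\cong g^\ast\kA$. If $\dim Y_b=2$, the family is a Fourier-Mukai dual
near $b$.
\end{proposition}

\begin{proof}
Suppose $\Gamma=\emptyset$. Fix $y\in Y$, put $A=\kO_{Y,y}$ and let $F$ be the
dual of the restriction of $\kQ$ to $\{y\}\times Y$. It is supported at $y$,
where it is a free complex in degrees $-n,\dots,0$. For an $A$-module $N$ of
finite length,
$$\Hom_A(H^0(F),N)=\Hom_X(\kP_y,\kP\otimes_AN).$$
Taking $N=\CC(y)$, we see that $H^0(F)=A/I$ is cyclic. Its identity map gives a
morphism $\kP_y\otimes_\CC A/I\rightarrow\kP\otimes_AA/I$, which is an
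isomorphism at the closed point and therefore, by flatness, an isomorphism. By
(b), $I$ is the maximal ideal. The intersection theorem now shows that $A$ is
regular and $F\cong\CC(y)$.

The functor $\FM_\kP$ has a left adjoint $\Psi$ and a right adjoint $\Psi'$,
with kernels $\kP^\vee\otimes\omega_X[n]$ and $\kP^\vee\otimes\omega_Y[n]$. By
duality, $\Psi(\kP_y)\cong F\cong\CC(y)$. The counit is non-zero, hence an
isomorphism, on each $\CC(y)$. So $\FM_\kP$ is fully faithful by
\cite{Bridgeland}, Theorem 2.3. By Serre duality, an object is left orthogonal
to all $\kP_y$ if and only if it is right orthogonal to them. Thus $\Psi$ and
$\Psi'$ annihilate the same objects. Since $X$ is connected, $\FM_\kP$ is an
equivalence by \cite{Bridgeland}, Theorem 3.3. Now both adjoints send
$\FM_\kP(\kO_Y)$ to $\kO_Y$. They differ by the tensor product with
$\omega_Y\otimes g^\ast\kA^{-1}$, which is therefore trivial.

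If $\dim Y_b=2$, we shrink $B$ so that all fibres of $g$ have dimension two. The
part of $Y\times_BY$ over $B\setminus B^\circ$ then has dimension at most $n+1$,
so $\Gamma=\emptyset$ by Lemma \ref{lem:gamma}. An equidimensional morphism of
smooth varieties is flat.
\end{proof}

\section{Fourier-Mukai transforms and intersection forms}\label{sec:forms}

In this section we prove Theorem \ref{thm:main}. We begin with fourfolds, where
any two components $Q,Q'$ of a fibre have an intersection number $Q\cdot Q'$.

\begin{proposition}\label{prop:four}
Assume $(\star)$ with $n=4$, and let $b\in B$. If $Q\cdot Q'=0$ for all
irreducible components $Q,Q'$ of $X_b$, equal or not, then every dual family is
a Fourier-Mukai dual near $b$.
\end{proposition}

\begin{proof}
Let $\kE,\kF\in\Db(X)$ be supported on $X_b$. By the Riemann-Roch theorem on a
smooth compactification of $X$, the number $\chi(\kE,\kF)$ is the intersection
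number of the two-dimensional cycles of $\kE$ and $\kF$. So the hypothesis means
\begin{equation}\label{eq:euler}
\chi(\kE,\kF)=0\quad\text{for all $\kE,\kF$ supported on $X_b$.}
\end{equation}

Because $Y$ is irreducible of dimension four, the fibres of $g$ have dimension
at most three, and only finitely many of them have dimension three. Away from
these fibres, the part of $Y\times_BY$ over $B\setminus B^\circ$ has dimension
at most five. Shrink $B$ so that all fibres other than $Y_b$ have dimension two.
By Lemma \ref{lem:gamma}, the closure of $\Gamma$ is then a union of products
$D\times D'$, where $D$ and $D'$ are three-dimensional components of $Y_b$.

Let $T_1',T_2'\subset Y$ be two general complete intersection surfaces with
respect to a very ample linear system. They are irreducible, they map onto $B$
and they meet every three-dimensional component of $Y_b$. Moreover
$T_1'\cap T_2'\cap Y_b=\emptyset$, since four general hyperplanes miss a
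threefold. Let $T_i\rightarrow T_i'$ be resolutions of singularities. After
shrinking $B$ again, $T_1'$ and $T_2'$ are disjoint and the maps
$T_i\rightarrow B$ are finite outside $b$. We call a curve in $T_i$
\emph{exceptional} if it is irreducible and maps to $b$. The intersection matrix
$A_i$ of the exceptional curves in $T_i$ is negative definite, by
\cite{Mumford} applied to the Stein factorisation.

Let $\kQ_T$ be the pull-back of $\kQ$ to the smooth fourfold $T_1\times T_2$.
The image of this fourfold misses the diagonal and meets each $D\times D'$.
Hence, to prove $\Gamma=\emptyset$ it suffices to prove $\kQ_T=0$.

Locally, $\kQ_T$ is a free complex in degrees $1,2,3$, so the components of its
support have dimension at least two. They lie in the part of $T_1\times_BT_2$
over $B\setminus B^\circ$, which has dimension at most one away from $b$. Thus
they are of the form $C\times C'$, with exceptional curves $C\subset T_1$ and
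$C'\subset T_2$. At the generic point of $C\times C'$ we have a free complex of
length two, with cohomology of finite length, over a regular local ring of
dimension two. By the acyclicity lemma, it has cohomology only in the top
degree. Therefore, the alternating sum of the two-dimensional cycles of the
cohomology sheaves of $\kQ_T$ is
$$-\sum_{C,C'}\mu_{C,C'}\,[C\times C'],$$
where $\mu_{C,C'}\ge0$, with strict inequality exactly when $C\times C'$ lies in
the support.

Let $\Phi_i:\Db(T_i)\rightarrow\Db(X)$ be the integral transform defined by the
pull-back of $\kP$. For exceptional curves $C_i\subset T_i$, Grothendieck
duality and the projection formula give
$$\bR\Hom_X(\Phi_1\kO_{C_1},\Phi_2\kO_{C_2})\cong
\bR\Gamma\bigl(T_1\times T_2,\,
\kQ_T\otimes(\omega_{C_1}[1]\boxtimes\kO_{C_2})\bigr).$$
The two factors on the right have proper supports of dimension at most two. So
the Euler characteristic is again the intersection number of their cycles:
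$$\chi(\Phi_1\kO_{C_1},\Phi_2\kO_{C_2})=
\sum_{C,C'}(C_1\cdot C)\,\mu_{C,C'}\,(C'\cdot C_2).$$
The left hand side vanishes by (\ref{eq:euler}). In terms of matrices this says
$A_1\mu A_2=0$, whence $\mu=0$. We conclude that $\kQ_T=0$ and
$\Gamma=\emptyset$. By Proposition \ref{prop:BM}, $Y$ is smooth and $\FM_\kP$ is
an equivalence.

It remains to show $\dim Y_b=2$. Suppose that $Y_b$ contains a prime divisor $D$
of $Y$, and let $h:T_1\rightarrow Y$ be the given map. The divisor $h^\ast D$ is
non-zero and is supported on exceptional curves. As $A_1$ is invertible,
$h^\ast D\cdot C\ne0$ for some exceptional curve $C$. Then
$$\chi(\FM_\kP\kO_D,\FM_\kP\bR h_\ast\kO_C)=\chi(\kO_D,\bR h_\ast\kO_C)
=-h^\ast D\cdot C\neq0,$$
contrary to (\ref{eq:euler}).
\end{proof}

In higher dimension, one suitable surface through $b$ controls the whole fibre
$Y_b$.

\begin{proposition}\label{prop:slice}
Assume $(\star)$ and fix a dual family. Let $\Lambda\subset B$ be a smooth,
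connected, locally closed surface which contains $b$ and meets $B^\circ$.
Suppose that $X_\Lambda$ is smooth and that all intersection numbers of
components of $X_b$ in $X_\Lambda$ vanish. Then the family is a Fourier-Mukai
dual near $b$.
\end{proposition}

\begin{proof}
Let $Z\subset Y_\Lambda$ be the closure of $g^{-1}(\Lambda\cap B^\circ)$, with
its reduced structure. It is irreducible of dimension four and, with the
restriction of $\kP$, it is a dual family for $X_\Lambda\rightarrow\Lambda$. By
Proposition \ref{prop:four}, it is a Fourier-Mukai dual near $b$. In particular,
$\dim Z_b=2$ and $\dim\Ext^1_{X_\Lambda}(\kP_y,\kP_y)=4$ for all $y\in Z_b$.

The restriction of the Kodaira-Spencer map to $T_yY_\Lambda$ factors through
this four-dimensional space. By (b), the local ring of $Y_\Lambda$ at $y\in Z_b$
has embedding dimension at most four. It has the four-dimensional quotient
$\kO_{Z,y}$, so the two rings coincide. Hence $Z_b$ is open and closed in $Y_b$.
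But $Y_b$ is connected by Zariski's connectedness theorem, since $B$ is normal,
$Y$ is integral and the general fibre is connected. Thus $Y_b=Z_b$ has dimension
two, and Proposition \ref{prop:BM} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Assume $(\star)$. Every dual family, in particular every dual fibration, is a
Fourier-Mukai dual near $b$ if one of the following conditions holds:
\begin{itemize}
\item[(i)] $\dim X=4$ and $X_b$ is irreducible;
\item[(ii)] $X_b$ is integral, $\dim T_xX_b\le4$ for all $x\in X_b$, and
$\dim T_xX_b\le3$ for all but finitely many $x\in X_b$.
\end{itemize}
If all fibres of $f$ are irreducible, every dual family is a Fourier-Mukai dual
outside a closed subset of codimension at least three in $B$.
\end{theorem}

\begin{proof}
If $X_b$ has a single component $Q$, a multiple of $Q$ is the cycle of a fibre.
Hence $Q\cdot Q=0$ in every smooth fourfold $X_\Lambda$. This proves (i).

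For (ii) we have to find a surface $\Lambda$ with $X_\Lambda$ smooth. Consider
$$\Sigma=\{(x,[\xi])\mid x\in X_b,\ 0\ne\xi\in T_b^\ast B,\ \xi\circ df_x=0\}
\subset X_b\times\PP^{m-1}.$$
Its fibre over $x$ is a projective space of dimension $\dim T_xX_b-3$, and is
empty at smooth points. The singular locus of $X_b$ has dimension at most one,
so $\dim\Sigma\le1$. The annihilator of a general plane $\Pi\subset T_bB$ is a
general linear subspace of codimension two in $\PP^{m-1}$, and it misses the
image of $\Sigma$. This means that $\Pi+\operatorname{im}(df_x)=T_bB$ for all
$x\in X_b$. Intersecting general hypersurfaces of large degree which are tangent
to $\Pi$ at $b$, we obtain a surface $\Lambda$ with $T_b\Lambda=\Pi$ which meets
$B\setminus B^\circ$ in dimension at most one. Then $X_\Lambda$ is smooth along
$X_b$. We shrink $\Lambda$ and apply Proposition \ref{prop:slice}.

For the last statement, let $\Lambda\subset B$ be a general complete
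intersection surface. By Bertini's theorem, $X_\Lambda$ is smooth. Proposition
\ref{prop:slice} shows that $\Lambda$ misses the closed set of points $b$ with
$\dim Y_b>2$. This set therefore has codimension at least three, and the proof
of Proposition \ref{prop:BM} applies over its complement.
\end{proof}

\begin{remark}
Condition (ii) clearly holds for integral fibres with hypersurface
singularities. It also holds for irreducible semi-log canonical fibres. Indeed,
these have normal crossings outside a finite set. A Gorenstein semi-log
canonical point of embedding dimension $e\ge4$ is simple elliptic, a cusp or a
degenerate cusp, and has multiplicity $e$, see \cite{KSB}, \S4. The fibres of
$f$ are local complete intersections, so $e\ge2^{e-2}$, which forces $e=4$.
\end{remark}

Singular total spaces are now reached by base change. The argument is standard,
compare \cite{Kuznetsov,HLS}.

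\begin{corollary}\label{cor:basechange}
Assume $(\star)$, suppose that every fibre satisfies (i) or (ii), and fix a dual
family. For any morphism of schemes $B'\rightarrow B$, the pull-back of $\kP$
defines an equivalence
$$\Db(Y\times_BB')\rightarrow\Db(X\times_BB').$$
In particular, $\Db(Y_b)\cong\Db(X_b)$ for all $b\in B$.
\end{corollary}

\begin{proof}
Let $\Phi'$ be the corresponding functor on $\Dqc$. Suppose first that
$B=\Spec R$ and $B'=\Spec R'$. The morphisms $f$ and $g$ are flat. So pull-back
intertwines $\FM_\kP$ with $\Phi'$, and it changes $\bR\Hom$ between perfect
complexes by the derived tensor product with $R'$. The pulled back perfect
complexes are compact generators on both sides. Hence $\Phi'$ restricts to an
equivalence between sets of compact generators. As it commutes with direct sums,
it is an equivalence. On a scheme projective over $R'$, an object $\kF$ lies in
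$\Db$ if and only if $\bigoplus_i\Ext^i(\kE,\kF)$ is a finite $R'$-module for
every perfect $\kE$. So $\Phi'$ identifies the two subcategories $\Db$.

In general, it follows that $\Phi'$ preserves perfect complexes. Its right
adjoint therefore commutes with direct sums and with restriction to open subsets
of $B'$. So the claim can be checked locally on $B'$.
\end{proof}

\section{Reducible fibres}\label{sec:reducible}

In this section we construct dual fibrations which are not equidimensional. We
assume $(\star)$, that the general fibre is a K3 surface, and that $X_b$ is
reduced, with components $Q_1,\dots,Q_c$.

The mechanism is familiar from compactified Jacobians of reducible curves
\cite{OS}. A line bundle which is very unbalanced on $X_b$ has to be twisted by
components of $X_b$ before it becomes stable. This is always possible along a
curve through $b$. Over a neighbourhood of $b$, however, only vertical divisors
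of $X$ are available.

Replacing $L$ by a power does not affect stability, so we take $L$ to be
$f$-very ample. Put $e=L^2\cdot X_b$. For $N\in\Pic(X)\otimes\QQ$ we write
$$\deg(N)=(L\cdot N\cdot Q_1,\dots,L\cdot N\cdot Q_c)\in\QQ^c.$$
Let $W\subset\QQ^c$ be the subspace spanned by $\deg(L)$ and by the vectors
$\deg(\Delta)$, where $\Delta$ is a vertical divisor.

\begin{theorem}\label{thm:obstruction}
Let $N$ be a line bundle on $X$. For each multiple $a$ of $e$, the closure
$Y^{(a)}\subset M$ of the set of twisted ideal sheaves $\kI_x\otimes N^a$ of
points on smooth fibres is a dual fibration. If $\deg(N)\notin W$, then
$\dim Y^{(a)}_b\ge3$ for all sufficiently large such $a$.
\end{theorem}

\begin{proof}
The sheaves $\kI_x\otimes N^a$ are stable and pairwise non-isomorphic, and the
fibres of $M$ have dimension two at these points. So $Y^{(a)}$ is an
$n$-dimensional component of $M$ with connected general fibre. The Hilbert
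polynomial is $p(k)=\frac12(aN+kL)^2+1$, computed on a smooth fibre. Its second
difference is $e$, and $p(0)\equiv1$ modulo $e$. Hence its values have no common
factor, and $Y^{(a)}$ is a dual fibration.

Suppose $\dim Y^{(a)}_b=2$. By Proposition \ref{prop:BM} we may shrink $B$ so
that $Y^{(a)}$ is smooth. After shrinking further, the intersection $Z$ of two
general very ample divisors in $Y^{(a)}$ is finite and flat over $B$, of some
degree $d$. The sheaf $\kE=\FM_\kP(\kO_Z)$ is flat over $B$, and its restriction
to any fibre is a successive extension of $d$ of the sheaves $\kP_y$. In
particular, $\kE$ has rank $d$ and has determinant $N^{ad}$ on the generic
fibre. Thus
$$c_1(\kE)=adN+\Delta$$
with a vertical divisor $\Delta$. Taking its closure, we regard $\Delta$ as a
divisor on the original $X$.

The sheaf $\kE|_{X_b}$ is semi-stable. Being pure, it is Cohen-Macaulay outside
a finite set. By flatness and because $X$ is smooth, $\kE$ is locally free at
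all other points of $X_b$. Let $Q$ be either $X_b$ or one of the $Q_i$, and let
$\gamma_Q$ be the linear coefficient of the Hilbert polynomial of $\kO_Q$.
Restricting to a general curve in $|L|$, we find
$$\frac1d\,\chi(\kE|_Q\otimes L^k)=\frac{L^2\cdot Q}{2}\,k^2+
\bigl(L\cdot(aN+\Delta/d)\cdot Q+\gamma_Q\bigr)k+\text{const},$$
where $\kE|_Q$ is the ordinary restriction. Put $\nu=(L\cdot N\cdot X_b)/e$ and
$$(\epsilon_1,\dots,\epsilon_c)=\deg(aN+\Delta/d-a\nu L).$$
We have $L\cdot\Delta\cdot X_b=0$, so $\sum\epsilon_i=0$. Semi-stability,
applied to the quotient $\kE|_{Q_i}$ of $\kE|_{X_b}$, gives
$$\epsilon_i\ge\frac{L^2\cdot Q_i}{e}\,\gamma_{X_b}-\gamma_{Q_i}.$$
Therefore the $\epsilon_i$ are bounded, from both sides, independently of $a$
and $d$. Dividing by $a$, we see that the distance from $\deg(N)$ to $W$ is at
most a constant times $1/a$. If $\deg(N)\notin W$, this bounds $a$.
\end{proof}

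For example, suppose that every vertical divisor is pulled back from $B$. Then
$W$ is a line, and the theorem applies as soon as $\deg(N)$ and $\deg(L)$ are
not proportional. If line bundles distinguish all components of $X_b$, we obtain
a converse of Proposition \ref{prop:four}.

\begin{corollary}\label{cor:iff}
In the situation of this section, suppose that $\dim X=4$ and that
$\deg:\Pic(X)\otimes\QQ\rightarrow\QQ^c$ is surjective. Then every dual
fibration is a Fourier-Mukai dual near $b$ if and only if $Q_i\cdot Q_j=0$ for
all $i,j$.
\end{corollary}

\begin{proof}
One implication is Proposition \ref{prop:four}. For the other, Theorem
\ref{thm:obstruction} gives $W=\QQ^c$. So there are vertical divisors
$\Delta_1,\dots,\Delta_{c-1}$ for which the vectors $\deg(\Delta_i)$ are linearly
independent. Let $T\subset B$ be a general smooth curve through $b$, shrunk so
that all its fibres other than $X_b$ are smooth and disjoint from the
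$\Delta_i$. The threefold $X_T$ is Cohen-Macaulay and, as $X_b$ is reduced,
normal. The Cartier divisors $\Delta_i|_{X_T}$ and $X_b$ on $X_T$ are linearly
independent, because $X_b$ has degree zero on all curves in the fibre. By
normality, their cycles form a basis of $\bigoplus\QQ\,Q_i$. On $X$, each of
these cycles is the intersection of a divisor with $X_T$. Since $\kO_X(X_T)$ is
trivial on $X_b$, they have intersection number zero with every $Q_j$.
\end{proof}

\section{Applications}\label{sec:appl}

We finish with two projective examples. In the first, Mukai duality extends over
a complete linear system. The second answers the question of Bridgeland and
Maciocia in the lowest possible dimension.

\begin{example}
Let $V$ be a smooth Fano threefold such that $H=-K_V$ is very ample and generates
$\Pic(V)$. Let $f:X\rightarrow B=|H|$ be the universal hyperplane section. As a
projective bundle over $V$, the variety $X$ is smooth, and $(\star)$ holds. All
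fibres are integral divisors in $V$, so they satisfy condition (ii) of Theorem
\ref{thm:main}.

Let $v=(r,dH,s)$ be an isotropic Mukai vector with $r>0$, such that the values of
its Hilbert polynomial have no common factor. The very general fibre has Picard
group $\mathbb{Z}H$, by the Noether-Lefschetz theorem. The stable sheaves on it
with this Hilbert polynomial have Mukai vector $v$ and form a K3 surface
\cite{Mukai87}. So exactly one component $Y$ of the corresponding part of $M$
dominates $B$, and it is a dual fibration. We conclude that $Y$ is a smooth
projective variety, flat over $|H|$, and that $\Db(Y)\cong\Db(X)$. Moreover,
\emph{every} hyperplane section $X_b$ of $V$ has a Mukai dual surface $Y_b$ with
$\Db(Y_b)\cong\Db(X_b)$.

This includes the hyperplane sections which are singular along a curve. They are
out of reach of the threefold theorem of \cite{BM}, because every other
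hyperplane section meets that curve, so that $X_T$ is singular for every smooth
curve $T$ through $b$.
\end{example}

\begin{example}\label{ex:counter}
Let $V=\PP^1\times\PP^2$, with coordinates $(x_0:x_1)$ on the first factor. Let
$B=\PP^2$ have coordinates $(u_0:u_1:u_2)$ and put $b=(1:0:0)$. We define
$X\subset V\times B$ by
$$u_0^3\,x_0G+u_1F_1+u_2F_2=0,$$
where $G$ is general of bidegree $(1,3)$ on $V$ and $F_1,F_2$ are general of
tridegree $(2,3,2)$. The fibre $X_b$ is the union of the plane $Q_1=\{x_0=0\}$
and the rational elliptic surface $Q_2=\{G=0\}$. They meet transversally in a
smooth plane cubic $D$.

The sections $s_i=F_i(\,\cdot\,,b)$ of $\kO_V(2,3)$ have no common zero on $D$.
So $X$ is smooth along $X_b$, and it is smooth elsewhere by Bertini's theorem.
The equation does not vanish identically over any point of $B$. Hence $X$ is a
smooth Calabi-Yau fourfold and $X\rightarrow B$ is a flat K3 fibration.

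We use the polarisation $L=\kO(1,1,1)$ and put $N=\kO(1,0,0)$. By the Lefschetz
theorem, $\Pic(X)=\mathbb{Z}^3$, so the class of every vertical divisor is pulled
back from $B$. We have $e=8$, $\deg(L)=(1,7)$ and $\deg(N)=(0,3)$. Thus Theorem
\ref{thm:obstruction} applies. We show directly that already $Y=Y^{(8)}$ is not
equidimensional. Its Hilbert polynomial is $4k^2+24k+1$.

For $\alpha\in\CC$, let $T\subset B$ be the line $u=(1:t:\alpha t)$ and put
$s=s_1+\alpha s_2$. The ideal $(x_0,t)$ of $Q_1$ in $X_T$ is flat over $T$ and is
trivial outside $X_b$. Its restriction $\kW_\alpha$ to $X_b$ has generators
$w_1,w_2$, the classes of $x_0$ and $t$, with relations
$$x_0w_2=0,\qquad Gw_1+sw_2=0.$$
The matrix of these relations has determinant $\pm x_0G$, so we obtain a
resolution
$$0\rightarrow\kO_V(-1,0)\oplus\kO_V(-2,-3)\rightarrow
\kO_V(-1,0)\oplus\kO_V\rightarrow\kW_\alpha\rightarrow0.$$
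In particular, $\kW_\alpha$ is pure. It is invertible on $X_b$ except at the
zeros of $s$ on $D$, where it needs two generators.

The sheaf $\kW_\alpha$ has exactly two non-zero proper saturated subsheaves, one
on each component. They are generated by $w_2$ and by $x_0w_1$, and are
isomorphic to $\kO_{Q_1}$ and $\kO_{Q_2}(-2,0)$. After the twist by $N^8$, the
Hilbert polynomials of these two sheaves and of $\kW_\alpha$ are
$$\tfrac12(k^2+3k+2),\qquad\tfrac12(7k^2+39k+2),\qquad4k^2+24k+2.$$
The ratios of the linear to the leading coefficient are $3$, $39/7$ and $6$. So
$\kW_\alpha\otimes N^8$ is slope stable. For each smooth point $x$ of $X_b$, the
same then holds for
$$\kE_{\alpha,x}=\ker\bigl(\kW_\alpha\otimes N^8\rightarrow\CC(x)\bigr).$$
Moving $x$ along an \'etale local section of $X_T\rightarrow T$, we see that
$\kE_{\alpha,x}$ is a flat limit of sheaves $\kI_{x'}\otimes N^8$ on smooth
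fibres. It therefore belongs to $Y_b$. The set of points where $\kE_{\alpha,x}$
is not invertible consists of $x$ and the zeros of $s_1+\alpha s_2$ on $D$. This
set determines both $x$ and $\alpha$. Consequently,
$$\dim Y_b=3.$$

Finally, there is no $\CC$-linear exact equivalence $\Db(Y)\cong\Db(X)$. If
there were one, each $\CC(y)$ would have only finitely many non-zero
self-extension groups, so $Y$ would be smooth. Comparing Serre functors, its
canonical bundle would be trivial. The map $x\mapsto\kI_x\otimes N^8$ is a
birational map from $X$ to $Y$ over $B$, and it would be an isomorphism in
codimension one (\cite{KM}, Corollary 3.54). This is impossible, because $Y$
contains a divisor over $b$ and $X$ does not.

In agreement with Corollary \ref{cor:iff}, the intersection form of $X_b$ is not
zero. The normal bundle of $Q_1$ in $X$ is the kernel of
$(G,s_1,s_2):\kO_{\PP^2}^{\oplus3}\rightarrow\kO_{\PP^2}(3)$, so
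$Q_1\cdot Q_1=9$. Multiplying $X$ and $B$ by a smooth projective variety gives
dual fibrations which are not equidimensional in every dimension $n\ge4$.
\end{example}

\end{document}
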